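# The Khovanskiĭ–Teissier inequality for closed positive currents on complete Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu Wang proved the Khovanskiĭ–Teissier inequality for smooth bounded forms on complete Kähler manifolds of finite volume. We prove it for non-pluripolar products of closed positive currents with arbitrary singularities. For nondegenerate currents we also replace finite volume by parabolicity. The compact case gives the Hodge index-type inequality formulated by Boucksom, Eyssidieux, Guedj and Zeriahi. As an application we determine, for currents of positive mass, the equality case in the log-concavity theorem of Darvas, Di Nezza and Lu. Two examples show that neither geometric hypothesis can be dropped.

## 1. Introduction

Throughout, $X$ is a connected complex manifold of dimension $n\ge2$. Unless a bidegree is specified, *current* means closed positive $(1,1)$-current. Write
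$$[T_1\cdots T_n]=\int_X\langle T_1\wedge\dots\wedge T_n\rangle\in[0,\infty]$$
for the mass of the non-pluripolar product [BEGZ]. For smooth forms this is the ordinary integral. With the convention $0\cdot\infty=0$, we study the inequality
$$[T_1T_2T_3\cdots T_n]^2\ \ge\ [T_1^2T_3\cdots T_n]\,[T_2^2T_3\cdots T_n].\tag{KT}$$

### Known results

For Kähler forms on a compact manifold, (KT) is the Khovanskiĭ–Teissier inequality; see [Gr, De2]. Gromov [Gr] suggested studying non-compact versions. Wang [Wa, Theorems 1.1 and 3.1] proved (KT) when $(X,\omega)$ is complete Kähler of finite volume and the $T_j$ are smooth with $T_j\le\omega$. His main theorem states that, under these hypotheses,
$$p(s)=[(sT_1+(1-s)T_2)^mT_{m+1}\cdots T_n],\qquad 2\le m\le n,\tag{1.1}$$
is log-concave on $(0,1)$.

For singular currents on a compact Kähler manifold, (KT) is formulated in [BEGZ, after Conjecture 1.23] as a statement that would imply the conjectured inequality
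$$[T_1\cdots T_n]\ge[T_1^n]^{1/n}\cdots[T_n^n]^{1/n}.\tag{1.2}$$
Darvas, Di Nezza and Lu [DDL2, Theorem B] proved (1.2) by another route, solving Monge–Ampère equations, and asked when equality holds. Their theorem gives (KT) for $n=2$.

For analytic singularities, (KT) follows by resolution of singularities. By approximation it extends to the mixed volumes studied in [Xia, §3]. These equal the non-pluripolar masses for $\mathcal I$-good currents, but can be larger in general. To my knowledge, (KT) for arbitrary currents was open for $n\ge3$, even on compact manifolds.

### New results

Put $d^c=i(\bar\partial-\partial)$. For a positive $(n-1,n-1)$-current $R$, put
$$\mathcal E_R(\zeta)=\int d\zeta\wedge d^c\zeta\wedge R.$$
Call $R$ **parabolic** if, for every compact $K$ and every $\varepsilon>0$, there is $\zeta\in C_c^\infty(X,[0,1])$ with $\zeta=1$ on $K$ and $\mathcal E_R(\zeta)<\varepsilon$. When we call a non-pluripolar product parabolic, we include the assumption that it has locally finite mass.

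Call a current $T$ **nondegenerate** if $T\ge\gamma$ for a continuous form $\gamma\ge0$ that is positive definite outside a closed, locally pluripolar set.

**Theorem A.** *Suppose that $X$ admits a complete Kähler metric. Let $T_1,\dots,T_n$ be currents such that $T_2,\dots,T_n$ are nondegenerate and*
$$R=\langle(T_1+T_2)\wedge T_3\wedge\dots\wedge T_n\rangle$$
*is parabolic. Then (KT) holds.*

The complete metric need not be related to the currents, and no total mass is assumed finite. We show in §6 that $R$ is parabolic if, for some complete metric $\omega$ with concentric balls $B(r)$,
$$\int^\infty\frac{r\,dr}{V(r)}=\infty,\qquad V(r)=\int_{B(r)}\omega\wedge R.\tag{1.3}$$
For example, (KT) holds for all Kähler forms $T_j\le\omega$ on a complete Kähler manifold $(X,\omega)$ with $\operatorname{Vol}B(r)=O(r^2\log r)$.

**Theorem B.** *Let $(X,\omega)$ be complete Kähler and let $T_1,\dots,T_n$ be arbitrary currents. Assume one of the following.*

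1. *There is a nondegenerate current $S$ with $T_j\le S$ for all $j$, with $[S^n]<\infty$, and with $\langle S^{n-1}\rangle$ parabolic.*
2. *$[(\omega+T_1+\dots+T_n)^n]<\infty$.*
3. *$X$ is compact.*

*Then (KT) holds, and $p^{1/m}$ is concave on $[0,1]$ for the function $p$ in (1.1).*

Wang's theorem is case 2 for smooth bounded forms. Case 3 is the inequality formulated in [BEGZ].

For a $\beta$-psh function $\varphi$ on a compact Kähler manifold, recall the envelope
$$P[\varphi]=\big(\sup\{u\ \ \beta\text{-psh}:\ u\le0,\ u\le\varphi+O(1)\}\big)^*.$$

**Theorem C.** *Let $X$ be compact Kähler, and let $T_1,\dots,T_n$ be currents of positive mass, scaled so that $[T_j^n]=1$. Equality holds in (1.2) if and only if the non-pluripolar parts $\langle T_j\rangle$ are cohomologous and, on writing $\langle T_j\rangle=\beta+dd^c\varphi_j$, one has $P[\varphi_1]=\dots=P[\varphi_n]$.*

**Proposition D.** *(KT) can fail for two Kähler forms on a surface in each of the following situations.*

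1. *$X$ has a complete Kähler metric with $V(r)=O(r^2(\log r)^{1+\varepsilon})$, where $\varepsilon>0$ is prescribed.*
2. *$R=T_1+T_2$ is parabolic and is dominated by a complete Hermitian metric of finite volume.*

The classical proof of the Hodge index theorem solves a Poisson equation to make $(1-c)T_1-cT_2$ primitive. We replace the constant $c$ by the unknown function itself. The maximum principle then keeps this function in $[0,1]$, and the resulting inequality controls its energy (§3). These bounds survive regularization and force the function to become constant in the limit (§§4–5).

## 2. Standard tools

We usually omit wedge signs. Non-pluripolar products are symmetric, multilinear and local in the plurifine topology, and they put no mass on pluripolar sets. They are closed when they have locally finite mass, which is always the case on compact Kähler manifolds [BEGZ, §1.2]. We also use three other facts.

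**(Al) Alexandrov's pointwise inequality** (see [Ti]). Let $\kappa,\alpha_3,\dots,\alpha_n$ be positive definite $(1,1)$-forms, and put $\Theta=\alpha_3\cdots\alpha_n$. Every real $(1,1)$-form $\xi$ satisfies $(\xi\kappa\Theta)^2\ge(\xi^2\Theta)(\kappa^2\Theta)$.

**(BT) Bedford–Taylor theory** ([BT]; [GZ, Chapter 3 and Theorem 4.26]). Suppose that uniformly bounded psh functions $u_{j,\nu}$, $1\le j\le N$, decrease to $u_j$. For continuous $\Phi$, the currents
$$\Phi(z,u_{1,\nu},\dots,u_{N,\nu})\,dd^cu_{j_1,\nu}\cdots dd^cu_{j_p,\nu}$$
converge weakly to the corresponding expression in the $u_j$. By the Chern–Levine–Nirenberg inequalities, products of the $dd^cu_{j,\nu}$ have locally uniformly bounded masses, also after multiplication by one factor $du_{l,\nu}\,d^cu_{l,\nu}$.

**(De) Demailly's regularization** [De1, Théorème 9.1]. Let $(X,\omega)$ be Kähler, not necessarily compact. Let $\varphi$ be quasi-psh with $dd^c\varphi\ge\vartheta$, where $\vartheta$ is a continuous form. Then there are smooth functions $\varphi_\nu$ decreasing to $\varphi$, and a decreasing sequence of continuous functions $\lambda_\nu\ge0$, such that
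$$dd^c\varphi_\nu\ge\vartheta-\lambda_\nu\omega,$$
and $\lambda_\nu\to0$ at every point where the Lelong number of $\varphi$ vanishes.

## 3. An inequality for smooth forms

**Proposition 3.1.** *Let $\alpha_1,\dots,\alpha_n,\kappa$ be Kähler forms on a complex manifold $\Omega$ of dimension $n$, possibly disconnected. Put*
$$\Theta=\alpha_3\cdots\alpha_n,\qquad\tau=\alpha_1+\alpha_2,\qquad R=\tau\Theta.$$
*Let $\chi,\eta\in C_c^\infty(\Omega,[0,1])$ satisfy $\eta=1$ on $\operatorname{supp}\chi$ and $d\eta\,d^c\eta\le\kappa$. For every $t>0$ there is a smooth function $v$ near $\operatorname{supp}\eta$, with $0\le v\le1$, such that*
$$\int\chi^4\big((1-v)\alpha_1-v\alpha_2\big)^2\Theta+t\int\chi^2\,dv\,d^cv\,R\ \le\ 4t\,\mathcal E_R(\chi)+2t\int\chi^2\alpha_1\kappa\Theta.$$

*Proof.* Choose an open set $W\Subset\Omega$ containing $\operatorname{supp}\eta$, with smooth and possibly empty boundary. Solve the linear elliptic problem
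$$\big(t\,dd^cv+\chi^2(\alpha_1-v\tau)\big)\kappa\Theta=0,\qquad v|_{\partial W}=0.\tag{3.1}$$
On components of $W$ where $\chi\equiv0$, take $v=0$. On the other components the zeroth-order coefficient is nonpositive and not identically zero, so there is a unique smooth solution. The constants $0$ and $1$ are a subsolution and a supersolution. Hence $0\le v\le1$.

Multiplying (3.1) by $v$ and integrating gives
$$t\int_Wdv\,d^cv\,\kappa\Theta\le\int\chi^2\alpha_1\kappa\Theta.\tag{3.2}$$

Put $\theta=\alpha_1-v\tau=(1-v)\alpha_1-v\alpha_2$, and consider the compactly supported real $2$-form
$$\sigma=\chi^2\theta+t\,d(\eta\,d^cv)=\eta\,(\chi^2\theta+t\,dd^cv)+t\,d\eta\,d^cv.$$
We estimate $\int\sigma^2\Theta$ from both sides.

*Upper bound.* By (3.1), $\sigma^{1,1}\kappa\Theta=t\,d\eta\,d^cv\,\kappa\Theta$. Then (Al), Cauchy–Schwarz and $d\eta\,d^c\eta\le\kappa$ give
$$(\sigma^{1,1})^2\Theta\le t^2\,\frac{(d\eta\,d^c\eta\,\kappa\Theta)(dv\,d^cv\,\kappa\Theta)}{\kappa^2\Theta}\le t^2\,dv\,d^cv\,\kappa\Theta.$$
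Since $\sigma^{2,0}=-it\,\partial\eta\,\partial v$, we also have
$$2\sigma^{2,0}\sigma^{0,2}\Theta=\tfrac{t^2}2\,d\eta\,d^c\eta\,dv\,d^cv\,\Theta\le\tfrac{t^2}2\,dv\,d^cv\,\kappa\Theta.$$
By (3.2), it follows that $\int\sigma^2\Theta\le2t\int\chi^2\alpha_1\kappa\Theta$.

*Lower bound.* Stokes' theorem gives $\int(d(\eta\,d^cv))^2\Theta=0$. Integrate the cross term by parts, using $d\theta=-dv\,\tau$:
$$\int\sigma^2\Theta=\int\chi^4\theta^2\Theta+2t\int\chi^2dv\,d^cv\,R-4t\int\chi\,d\chi\,d^cv\,\theta\Theta.$$
For $j=1,2$,
$$4\,|\chi\,d\chi\,d^cv\,\alpha_j\Theta|\le\chi^2dv\,d^cv\,\alpha_j\Theta+4\,d\chi\,d^c\chi\,\alpha_j\Theta.$$
As $0\le v\le1$, we obtain
$$\int\sigma^2\Theta\ge\int\chi^4\theta^2\Theta+t\int\chi^2dv\,d^cv\,R-4t\,\mathcal E_R(\chi).$$
Comparing the two bounds proves the proposition. ∎

## 4. Regularization

In §§4–5 we assume the hypotheses of Theorem A. Fix a complete Kähler metric $\omega$ and a smooth exhaustion function $\rho\ge0$. Choose continuous forms $0\le\gamma_j\le T_j$ such that $\gamma_2,\dots,\gamma_n$ are positive definite on an open set $X_0$ with locally pluripolar complement. The set $X_0$ is connected.

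Gluing local potentials with a partition of unity, write $T_j=\beta_j+dd^c\varphi_j$, where $\beta_j$ is smooth and closed and $\varphi_j$ is quasi-psh. Apply (De) to each $\varphi_j$ and add the error terms. We get smooth $\varphi_{j,\nu}\downarrow\varphi_j$ and decreasing continuous functions $\lambda_\nu\ge0$ with
$$\beta_j+dd^c\varphi_{j,\nu}\ge\gamma_j-\lambda_\nu\omega.$$
Moreover $\lambda_\nu\to0$ wherever all the $\varphi_j$ are finite.

Subtract the smooth function $\varphi_{j,1}+\rho$ from $\varphi_j$ and from all $\varphi_{j,\nu}$, and change $\beta_j$ accordingly. We may thus assume $\varphi_{j,\nu}\le-\rho$. Put
$$\psi=\sum_j\varphi_j,\qquad\psi_\nu=\sum_j\varphi_{j,\nu},\qquad K_\nu(k)=\{\psi_\nu\ge-k\}\subset\{\rho\le k\}.$$

For fixed $k$, the compact sets $K_\nu(k)\cap\{\lambda_\nu\ge1/k\}$ decrease in $\nu$ and have empty intersection. They are therefore empty for large $\nu$. After passing to a subsequence, we may assume that $\lambda_\nu<1/\nu$ on $K_\nu(\nu)$. The smooth closed forms
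$$\alpha_{j,\nu}=\beta_j+dd^c\varphi_{j,\nu}+\omega/\nu$$
are then Kähler, and dominate $\gamma_j$, on the open set $\Omega_\nu=\{\psi_\nu>-\nu\}$. Define $\Theta_\nu,\tau_\nu,R_\nu$ from them as in §3.

On each compact set $K$ there is a constant $C_K$, independent of $\nu$, such that
$$dd^c\psi_\nu\ge-C_K\omega,\qquad-C_K\omega\le dd^c\psi_\nu-\sum_j\alpha_{j,\nu}\le C_K\omega.\tag{4.1}$$

**Lemma 4.1.**

(a) *Let $F$ be continuous on $[-\infty,0]$ and vanish on $[-\infty,-k]$ for some $k$. For any indices $j_1,\dots,j_n$, we have weak convergence*
$$F(\psi_\nu)R_\nu\to F(\psi)R,\qquad F(\psi_\nu)\,\alpha_{j_1,\nu}\cdots\alpha_{j_n,\nu}\to F(\psi)\langle T_{j_1}\cdots T_{j_n}\rangle.$$

(b) *Let $A$ be one of the forms $\omega,\alpha_{1,\nu},\dots,\alpha_{n,\nu}$, and let $Q$ be a product of $n-1$ such forms. For fixed $k$, the integrals*
$$\int_{K_\nu(k)}(A+d\psi_\nu\,d^c\psi_\nu)\,Q$$
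*are bounded uniformly in $\nu>k$.*

*Proof.* All the sets involved lie in the compact set $\{\rho\le k\}$, so we may work in a small coordinate ball. Choose $q=C|z|^2\ge0$ such that all $\varphi_{j,\nu}+q$ are psh. Fix $N>k$ and put
$$\hat\varphi_{j,\nu}=\max(\varphi_{j,\nu}+q,-N)-q\le0.$$
These functions equal $\varphi_{j,\nu}$ on the open set $\{\psi_\nu>-N\}$.

We also have $F(\psi_\nu)=F(\sum_j\hat\varphi_{j,\nu})$ everywhere. Indeed, where one of the functions has been changed, both sums are at most $-N$.

We may therefore replace $\varphi_{j,\nu}$ by $\hat\varphi_{j,\nu}$ in every expression. The functions $\hat\varphi_{j,\nu}+q$ are psh, uniformly bounded and decreasing in $\nu$. Expanding the products, (BT) gives the bounds in (b) and the convergence in (a). Plurifine locality on $\{\psi>-N\}$ identifies the limits. ∎

Fix a smooth nondecreasing function $h:\mathbb R\to[0,1]$ with $h=0$ on $(-\infty,-2]$ and $h=1$ on $[-1,\infty)$. Define $G$ by $G''=(h')^2$ and $G=0$ on $(-\infty,-2]$. Then $0\le G'\le G'(0)$. With $h_{k,\nu}=h(\psi_\nu/k)$,
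$$dd^c\big(G(\psi_\nu/k)\big)=dh_{k,\nu}\,d^ch_{k,\nu}+k^{-1}G'(\psi_\nu/k)\,dd^c\psi_\nu.\tag{4.2}$$

The next lemma says that cutting off the poles costs little energy.

**Lemma 4.2.** *For every real $\zeta\in C_c^\infty(X)$,*
$$\lim_{k\to\infty}\ \limsup_{\nu\to\infty}\int\zeta^2\,dh_{k,\nu}\,d^ch_{k,\nu}\,R_\nu=0.$$

*Proof.* Each term of (4.2) is supported in $K_\nu(2k)$, where $R_\nu$ is positive if $\nu>2k$. By (4.1), (4.2) and Stokes' theorem, the integral is nonnegative and at most
$$\int G(\psi_\nu/k)\,dd^c(\zeta^2)\,R_\nu+\frac Ck\int\zeta^2G'(\psi_\nu/k)\,\omega R_\nu,$$
with $C$ independent of $k$ and $\nu$. By Lemma 4.1(a), this converges to the same expression with $\psi$ and $R$.

The current $R$ has locally finite mass and does not charge $\{\psi=-\infty\}$. As $k\to\infty$, the expression therefore tends to $G(0)\int dd^c(\zeta^2)\,R$. This is zero because $R$ is closed. ∎

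## 5. Proof of Theorem A

For $j,l\in\{1,2\}$ put $\mu_{jl}=\langle T_jT_lT_3\cdots T_n\rangle$. Let $a_1,a_2,b$ be the total masses of $\mu_{11},\mu_{22},\mu_{12}$. We may assume that $b<\infty$ and $a_1,a_2>0$.

### Step 1. Choice of cutoffs

We claim that for every integer $t\ge1$ there exist

- an index $\nu=\nu(t)>t$,
- a function $\chi_t\in C_c^\infty(\Omega_\nu,[0,1])$ equal to $1$ on $K_\nu(t)$,
- a smooth function $v_t$ near $\operatorname{supp}\chi_t$, with values in $[0,1]$,

such that
$$\mathcal E_{R_\nu}(\chi_t)\le4t^{-2},\qquad\int\chi_t^4\,\alpha_{1,\nu}\alpha_{2,\nu}\Theta_\nu\le b+1/t,\tag{5.1}$$
and, with $\theta_t=(1-v_t)\alpha_{1,\nu}-v_t\alpha_{2,\nu}$,
$$\int\chi_t^4\,\theta_t^2\Theta_\nu+t\int\chi_t^2\,dv_t\,d^cv_t\,R_\nu\le17/t.\tag{5.2}$$

By parabolicity, choose $\zeta\in C_c^\infty(X,[0,1])$ with $\zeta=1$ on $\{\rho\le t\}$ and $\mathcal E_R(\zeta)<t^{-2}$. Choose $k\ge t$ for which the upper limit in Lemma 4.2 is less than $t^{-2}$. Put $\chi=\zeta h_{k,\nu}$. Since
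$$d\chi\,d^c\chi\le2h_{k,\nu}^2\,d\zeta\,d^c\zeta+2\zeta^2\,dh_{k,\nu}\,d^ch_{k,\nu},$$
Lemma 4.1(a) shows that $\chi$ satisfies (5.1) for all large $\nu$.

For $\delta>0$ and $l\ge2k$, put
$$\kappa=\delta\omega+2\,dd^c\big(G(\psi_\nu/l)\big).$$
(The use of a small multiple of an auxiliary complete metric goes back to [De1].) On $\operatorname{supp}\chi\subset K_\nu(2k)$ we have $\kappa=\delta\omega+2G'(0)l^{-1}dd^c\psi_\nu$. By (4.1) and Lemma 4.1(b),
$$\int\chi^2\alpha_{1,\nu}\kappa\Theta_\nu\le C_1(\delta+1/l),\tag{5.3}$$
where $C_1>0$ is independent of $\delta$, $l$ and $\nu>2k$.

Fix $\delta=1/(4C_1t^2)$. By completeness there is $\eta_0\in C_c^\infty(X,[0,1])$, equal to $1$ on $\{\rho\le2k\}$, with $d\eta_0\,d^c\eta_0\le\delta\omega/4$. Let $U\Subset X$ be an open neighbourhood of its support. By (4.1) and (4.2), we can fix $l\ge\max(2k,1/\delta)$ so large that, for every $\nu$,
$$\kappa\ge\tfrac\delta2\,\omega+2\,dh_{l,\nu}\,d^ch_{l,\nu}\quad\text{on }U.$$
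Then $\kappa$ is Kähler on $U$. The function $\eta=\eta_0h_{l,\nu}$ satisfies $d\eta\,d^c\eta\le\kappa$ there, and equals $1$ on $\operatorname{supp}\chi$.

Finally, choose $\nu>2l$ so that (5.1) holds, and apply Proposition 3.1 on $U\cap\Omega_\nu$. By (5.1) and (5.3), its right side is at most $16/t+1/t$. This proves the claim.

From now on $\nu=\nu(t)$. On $\operatorname{supp}\chi_t$,
$$\theta_t^2\Theta_\nu\ge-2v_t(1-v_t)\,\alpha_{1,\nu}\alpha_{2,\nu}\Theta_\nu\ge-\tfrac12\alpha_{1,\nu}\alpha_{2,\nu}\Theta_\nu.\tag{5.4}$$
Since $b<\infty$, (5.1) and (5.2) imply $\int\chi_t^2\,dv_t\,d^cv_t\,R_\nu=O(1/t)$. Hence the functions $w_t=\chi_tv_t\in C_c^\infty(\Omega_\nu,[0,1])$, extended by zero to $X$, satisfy
$$\mathcal E_{R_\nu}(w_t)\to0.\tag{5.5}$$

### Step 2. The functions $w_t$ become constant

Let $(A_1,\dots,A_n)=(\alpha_{3,\nu},\dots,\alpha_{n,\nu},\tau_\nu,\tau_\nu)$, so that $R_\nu=A_1\cdots A_{n-1}$. For compact $K\subset X_0$ we have $\omega\le CA_j$ on $K\cap\Omega_\nu$ for all $j$. Here and below, constants are independent of $t$. It follows that
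$$A_1\cdots A_p\,\omega^{n-1-p}\le CR_\nu\quad\text{on }K\cap\Omega_\nu,\qquad0\le p\le n-1.\tag{5.6}$$

By (5.5) and the case $p=0$ of (5.6), $dw_t\to0$ in $L^2_{\rm loc}(X_0)$. Since $X_0$ is connected, the Poincaré inequality gives a subsequence along which $w_t\to c$ in $L^2_{\rm loc}(X_0)$, for a constant $c\in[0,1]$. We pass to this subsequence.

The measures $\mu_{jl}$ may be singular, so we need more. We prove by induction on $p=0,\dots,n$ that, for every compact $K\subset X_0$ and every $k$,
$$\int_{K\cap K_\nu(k)}(w_t-c)^2A_1\cdots A_p\,\omega^{n-p}\to0.\tag{5.7}$$

The case $p=0$ has just been proved. Assume (5.7) for some $p<n$. Choose $\zeta\in C_c^\infty(X_0,[0,1])$ equal to $1$ on $K$, and put
$$Q=A_1\cdots A_p\,\omega^{n-1-p},\qquad f=\zeta h_{k,\nu}(w_t-c)^2,\qquad L=\operatorname{supp}\zeta\cap K_\nu(2k).$$
The induction hypothesis gives $I_t:=\int_L(w_t-c)^2\omega Q\to0$.

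For large $t$ we have $L\subset\Omega_\nu$. By (4.1), $A_{p+1}\le\sum_j\alpha_{j,\nu}\le C\omega+dd^c\psi_\nu$ on $L$. Therefore
$$\int fA_{p+1}Q\le CI_t-\int df\,d^c\psi_\nu\,Q.$$
Expand $df$. The term containing $dh_{k,\nu}$ makes a nonpositive contribution to the right side, because $h'\ge0$. Applying Cauchy–Schwarz and (5.6) to the other two terms gives
$$\int fA_{p+1}Q\le CI_t+C\Big(\mathcal E_{R_\nu}(w_t)^{1/2}+I_t^{1/2}\Big)\Big(\int_Ld\psi_\nu\,d^c\psi_\nu\,Q\Big)^{1/2}.$$
The last integral is bounded by Lemma 4.1(b). So the right side tends to zero, which completes the induction.

### Step 3. Passage to the limit

Fix $k$ and $\zeta\in C_c^\infty(X_0,[0,1])$. Put $g_t=\zeta h_{k,\nu}$ and $g=\zeta h(\psi/k)$. For $t\ge2k$ we have $\chi_t=1$ and $v_t=w_t$ on $\operatorname{supp}g_t$. In particular $g_t\le\chi_t^4$. From (5.1), (5.2) and (5.4),
$$\int g_t\,\theta_t^2\Theta_\nu\le\frac{17}t+\frac12\Big(b+\frac1t-\int g_t\,\alpha_{1,\nu}\alpha_{2,\nu}\Theta_\nu\Big).$$

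By (5.7) with $p=n$, Lemma 4.1(b) and Cauchy–Schwarz,
$$\int g_t\,|v_t-c|\,\tau_\nu^2\Theta_\nu\to0.$$
We may thus replace $v_t$ by $c$ in $\int g_t\theta_t^2\Theta_\nu$, with an error tending to zero. Lemma 4.1(a) now yields
$$(1-c)^2\int g\,\mu_{11}+c^2\int g\,\mu_{22}\le2c(1-c)\int g\,\mu_{12}+\frac12\Big(b-\int g\,\mu_{12}\Big).$$

Let $k\to\infty$ and let $\zeta$ increase to $1$ on $X_0$. Then $g$ increases to $1$ outside a locally pluripolar set, and monotone convergence gives
$$(1-c)^2a_1+c^2a_2\le2c(1-c)\,b.$$
Since $a_1,a_2>0$, this excludes $c=0$ and $c=1$. Hence $a_1$ and $a_2$ are finite. The left side is at least $2c(1-c)\sqrt{a_1a_2}$, so $b\ge\sqrt{a_1a_2}$. ∎

## 6. The growth criterion and Theorem B

**Proof that (1.3) implies parabolicity.** This is the classical Riemannian argument. We may assume $R\ne0$. Choose $\zeta_j\in C_c^\infty(B(2^{j+1}),[0,1])$ with $\zeta_j=1$ on $B(2^j)$ and $|d\zeta_j|\le C2^{-j}$. Then
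$$\mathcal E_R(\zeta_j)\le e_j:=C'4^{-j}V(2^{j+1}),$$
and (1.3) implies that every tail of $\sum1/e_j$ diverges.

At each point at most one $d\zeta_j$ is nonzero. So the convex combination of $\zeta_J,\dots,\zeta_N$ with weights proportional to $1/e_j$ has energy at most $(\sum_{j=J}^N1/e_j)^{-1}$. This combination equals $1$ on $B(2^J)$, and the bound tends to zero as $N\to\infty$. ∎

**Proof of Theorem B.** Case 3 is contained in case 2. In case 2, take $S=\omega+\sum T_j$. Then $\int\omega\wedge\langle S^{n-1}\rangle\le[S^n]<\infty$, so $\langle S^{n-1}\rangle$ is parabolic by (1.3). It remains to treat case 1.

The currents $T_j+\varepsilon S$ are nondegenerate. By multilinearity, their associated current $R$ is at most $2(1+\varepsilon)^{n-1}\langle S^{n-1}\rangle$, so it is parabolic. Theorem A applies to them. All the masses are polynomials in $\varepsilon$ with finite coefficients, and letting $\varepsilon\to0$ gives (KT).

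For concavity, put
$$D=T_1-T_2,\qquad S_s=sT_1+(1-s)T_2,\qquad\Theta=S_s^{m-2}T_{m+1}\cdots T_n,$$
and extend the bracket multilinearly. By (KT), the form $(A,B)\mapsto[AB\Theta]$ has nonpositive Gram determinant on the pair $T_1,T_2$, hence also on the pair $D,S_s$. We have
$$p=[S_s^2\Theta],\qquad p'=m[DS_s\Theta],\qquad p''=m(m-1)[D^2\Theta].$$
Thus $pp''\le\frac{m-1}m(p')^2$. The polynomial $p$ is either identically zero or positive on $(0,1)$, so $p^{1/m}$ is concave. ∎

## 7. Proof of Theorem C

Theorem C is an analogue for currents of Teissier's proportionality theorem for nef and big classes [BFJ, FX]. Passing through the kernel of the Hodge form, as in Step 2 below, is a standard device in equality problems of this kind.

Let $(X,\omega)$ be compact Kähler. We use three facts about $\beta$-psh functions from [DDL1, Theorem 1.1, Remark 2.5, Theorem 1.3]. The first builds on [WN].

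- **(P1)** Mixed masses do not decrease when a potential is increased.
- **(P2)** Replacing a potential $\varphi$ by $P[\varphi]$ does not change mixed masses.
- **(P3)** If $\varphi\le\varphi'$ have the same positive Monge–Ampère mass, then $P[\varphi]=P[\varphi']$.

We also use Błocki's identity [Bł] for locally bounded psh functions $u_1,u_2$ and $u=\max(u_1,u_2)$:
$$(dd^cu-dd^cu_1)\wedge(dd^cu-dd^cu_2)=0.\tag{7.1}$$

Extend the bracket multilinearly to the real span $\mathcal V$ of all currents. Currents of positive mass span $\mathcal V$, because $A=(A+\omega)-\omega$.

**Lemma 7.1.** *Let $S$ be a current of positive mass, and let $\Theta$ be a product of $n-2$ currents of positive mass. If $D\in\mathcal V$ satisfies $[DS\Theta]=[D^2\Theta]=0$, then $[DA\Theta]=0$ for all $A\in\mathcal V$.*

*Proof.* Put $q(A,B)=[AB\Theta]$. By (1.2), $q(S,S)>0$. Take finitely many currents, including $S$, whose span contains $D$ and $A$. Let $H$ be their sum, so that $q(H,H)>0$.

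For $B$ in this span, $H+\varepsilon B$ is a positive current when $\varepsilon$ is small. Theorem B, applied to $H$ and $H+\varepsilon B$, gives $q(B,H)^2\ge q(B,B)\,q(H,H)$. Hence $q$ has exactly one positive eigenvalue on the span, and it is negative semidefinite on $S^\perp$.

The vector $D\in S^\perp$ is isotropic, so it is orthogonal to all of $S^\perp$. It is also orthogonal to $S$, and hence to $A$. ∎

**Step 1. Removing pluripolar parts.** The current $N=T_j-\langle T_j\rangle$ is closed and positive, and $\langle N\rangle=0$. Locally write $N=dd^cu$ and $u_k=\max(u,-k)$. Then $(u_k+k)\,dd^cu_k=0$.

By smooth approximation and (BT), the product $(u_k+k)\,dd^cu_k\,dd^cf_2\cdots dd^cf_n$ vanishes for all bounded psh functions $f_2,\dots,f_n$. So every mixed mass with a factor $N$ is zero, and we may assume $T_j=\langle T_j\rangle$.

The "if" part of the theorem now follows from (P2). For the converse, suppose $[T_1\cdots T_n]=1$. By symmetry it suffices to compare $T_1$ and $T_2$.

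**Step 2. The difference $D=T_1-T_2$ pairs to zero with all products.** By (1.2), every mixed mass of the $T_j$ is at least $1$. By (KT), if such a mass $[T_jT_l\Theta]$ equals $1$, then $[T_j^2\Theta]=[T_l^2\Theta]=1$. Repeating this gives $[T_1^aT_2^{n-a}]=1$ for all $a$. Thus $[S_s^n]=1$ for $S_s=sT_1+(1-s)T_2$.

We show by induction on $k=0,\dots,n-1$ that
$$[DA_1\cdots A_kS_s^{n-1-k}]=0$$
for all $s\in[0,1]$ and all currents $A_1,\dots,A_k$ of positive mass. For $k=0$, differentiate $[S_s^n]=1$ in $s$. If the assertion holds for some $k\le n-2$, differentiating it gives $[D^2A_1\cdots A_kS_s^{n-2-k}]=0$. Lemma 7.1 then gives the assertion for $k+1$. Consequently
$$[DA_1\cdots A_{n-1}]=0\qquad\text{for all }A_1,\dots,A_{n-1}\in\mathcal V.\tag{7.2}$$

Since $T_j=\langle T_j\rangle$, this implies $\int D\wedge\omega'\wedge\omega^{n-2}=0$ for every Kähler form $\omega'$. Kähler classes span $H^{1,1}(X,\mathbb R)$. By the hard Lefschetz theorem and Poincaré duality, $T_1$ and $T_2$ are cohomologous.

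**Step 3. The envelopes agree.** Write $T_j=\beta+dd^c\varphi_j$ for $j=1,2$. Put
$$M=\beta+dd^c\max(\varphi_1,\varphi_2),\qquad E=M-T_1.$$
Apply (7.1) to truncated local potentials and use plurifine locality. This gives $[E(E+D)\Theta]=0$ for every product $\Theta$ of $n-2$ currents. By (7.2), $[E^2\Theta]=0$ for every such $\Theta$.

By (P1),
$$[T_1\omega^{n-1}]\le[M\omega^{n-1}]\le\int\beta\wedge\omega^{n-1}=[T_1\omega^{n-1}].$$
Hence $[E\omega^{n-1}]=0$. Lemma 7.1 lets us replace the factors $\omega$, one at a time, by arbitrary currents of positive mass. So $E$ also satisfies (7.2), and therefore $[M^n]=[T_1^n]=[T_2^n]=1$. By (P3),
$$P[\varphi_1]=P[\max(\varphi_1,\varphi_2)]=P[\varphi_2].\qquad∎$$

## 8. Proof of Proposition D

Let $(X,\omega_0)$ be a Kähler surface of finite volume. Suppose that $\theta$ is a smooth bounded closed real $(1,1)$-form with
$$\int\theta\,\omega_0=0,\qquad\int\theta^2>0.\tag{8.1}$$
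For small $s>0$, the forms $T_1=\omega_0+s\theta$ and $T_2=\omega_0-s\theta$ are Kähler, and $R=2\omega_0$. They satisfy
$$[T_1^2]=[T_2^2]=\int\omega_0^2+s^2\int\theta^2\ >\ \int\omega_0^2-s^2\int\theta^2=[T_1T_2]>0.$$
So (KT) fails. We construct such a form $\theta$ in each situation.

**(1)** Let $X$ be the unit bidisc with its Euclidean form $\omega_0$. With $x_1=\operatorname{Re}z_1$, put
$$\theta=\tfrac i2\,\partial\bar\partial\big(x_1(|z_1|^2+|z_2|^2)\big).$$
Its coefficient matrix has trace $3x_1$ and determinant $2x_1^2-|z_2|^2/4$. Their averages over $X$ are $0$ and $3/8$, so (8.1) holds.

On the plane take the complete metric $dr^2+f(r)^2d\vartheta^2$, where $f$ is smooth and positive for $r>0$, with $f(r)=r$ near $0$ and $f(r)=r(\log r)^{1+\varepsilon}$ for large $r$. Since $\int^\infty dr/f<\infty$, this surface is conformally the unit disc. Its balls about the origin have area $O(r^2(\log r)^{1+\varepsilon})$.

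The product of two copies is a complete Kähler metric $\omega$ on $X$. The disc has finite Euclidean area, so
$$V(r)=2\int_{B(r)}\omega\,\omega_0=O(r^2(\log r)^{1+\varepsilon}).$$

**(2)** Let $\Sigma\to\mathbb R^2/\mathbb Z^2$ be a double cover branched over two points. Then $\Sigma$ has genus two. Let $\Sigma^\circ$ be the complement of the ramification points, with local coordinates $x_1,x_2$ pulled back from the torus.

Put $X=\Sigma^\circ\times\mathbb R^2/\mathbb Z^2$, with coordinates $y_1,y_2$ on the second factor. The charts $z_j=x_j+iy_j$ differ by translations. They make $X$ a complex surface, with a flat Kähler form $\omega_0=\sum dx_j\,dy_j$ of finite volume.

The orthogonal complement of the classes of $dx_1,dx_2$ under the intersection form on $H^1(\Sigma,\mathbb R)$ is a symplectic plane. Every class has a representative that vanishes near the ramification points. Hence there are closed real $1$-forms $\xi_1,\xi_2$, compactly supported in $\Sigma^\circ$, with
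$$\int_\Sigma\xi_1\,\xi_2=1,\qquad\int_\Sigma\xi_j\,dx_k=0\quad(j,k=1,2).\tag{8.2}$$

The form $\xi_1dx_1+\xi_2dx_2$ has compact support and integral zero on the connected surface $\Sigma^\circ$. It therefore equals $d(f_1dx_1+f_2dx_2)$ for some $f_1,f_2\in C_c^\infty(\Sigma^\circ)$. Replace $\xi_j$ by $\xi_j-df_j$. This preserves (8.2), and now $\xi_j=\sum_kA_{jk}dx_k$ with $A$ symmetric. Thus
$$\theta=\sum_j\xi_j\,dy_j=\tfrac i2\sum_{j,k}A_{jk}\,dz_j\,d\bar z_k$$
is a closed real $(1,1)$-form with compact support. By (8.2),
$$\int\theta\,\omega_0=\int_\Sigma(\xi_1\,dx_2+dx_1\,\xi_2)=0,\qquad\int\theta^2=2\int_\Sigma\xi_1\,\xi_2=2.$$

Finally, let $r$ be the flat distance to the ramification points, and let $\rho\ge0$ be a smooth function on $\Sigma^\circ$ equal to $\log\log(1/r)$ near them. Then $\rho$ is an exhaustion function on $X$, and $\int d\rho\,d^c\rho\,\omega_0<\infty$. The cutoffs $h(-\rho/k)$ show that $R=2\omega_0$ is parabolic. The Hermitian metric $2\omega_0+d\rho\,d^c\rho$ dominates $R$, is complete, and has finite volume. ∎

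In particular, "complete Kähler" cannot be weakened to "complete Hermitian" in Theorem A or in Wang's theorem.
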